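\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,colonequals}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Large Simplices in Lattice Parallelepipeds]{Large Simplices in Triangulations of Lattice Parallelepipeds via Links of Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

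\begin{abstract}
This paper shows that, in dimension four and above, lattice zonotopes cannot in general be triangulated by lattice simplices of bounded volume. For every large $n$ there is a four-dimensional lattice parallelepiped of volume $n$ in which every lattice triangulation contains a simplex of normalised volume greater than $\sqrt{n}/3$, and for an infinite family the order $\sqrt n$ is exact. The obstruction is local, and so it applies to almost all parallelepipeds with a fixed large cyclic group as the dimension grows. It also shows that Seb\H{o}'s theorem on Hilbert basis triangulations of three-dimensional cones has no analogue in dimension four, whatever bound on the multiplicities replaces unimodularity.
\end{abstract}
\maketitle

\section{Introduction}
A triangulation of a lattice polytope describes both a degeneration of one toric variety and a partial resolution of another. The volumes of its simplices measure how far the first is from being reduced, and the second from being smooth. This paper asks how small these volumes can be made when the polytope is a parallelepiped. The answer is controlled by the faces of codimension two whose transverse cones are those of Kleinian singularities of Type $A$.

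\subsection{Motivation and Background}
For a lattice polytope $P$, write $\mu(P)$ for the least integer $N$ such that $P$ has a lattice triangulation in which all simplices have normalised volume at most $N$. Thus $\mu(P)=1$ precisely when $P$ has a unimodular triangulation. The classes of polytopes for which this is known or expected are surveyed by Haase--Paffenholz--Piechnik--Santos \cite{HPPS}.

Lattice zonotopes are natural candidates, since they always have the integer decomposition property, and the question of whether they have unimodular triangulations already arises for parallelepipeds; see \cite{HPPS} and \cite{CS}. In the positive direction, Codenotti--Santos \cite{CS} cover every three-dimensional lattice parallelepiped by unimodular simplices, and zonotopes generated by unimodular vector configurations have regular unimodular flag triangulations \cite{UZ}. A much weaker hope is that $\mu$ is bounded on the zonotopes of each fixed dimension.

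\medskip
There is a parallel problem for cones. Seb\H{o} \cite{Sebo} proved that every pointed rational cone of dimension at most three has a unimodular triangulation whose rays pass through Hilbert basis elements. Bouvier--Gonzalez-Sprinberg \cite{BGS} found a four-dimensional cone with no such triangulation, and further examples are due to Firla--Ziegler \cite{FZ}. The failure of unimodularity does not by itself say how large the multiplicities have to be.

\medskip
The closest precedent for our method is the study of the second dilation of an empty tetrahedron, by Kantor--Sarkaria \cite{KS} and Santos--Ziegler \cite{SZ}. There, a unimodular triangulation is obstructed by two monotone lattice paths which cross in a square. The idea of comparing two such paths is taken from that work. In this paper we locate the paths in links of faces of a parallelepiped, and show that they must still cross when they are allowed to skip almost all of the lattice points.

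\subsection{Main Results}
A lattice parallelepiped of volume $n$ is a linear image of a cube, and the standard triangulation of the cube gives $\mu\leq n$. For coprime positive integers $n$ and $a$, write $\Pi_{n,a}\subset\R^4$ for the parallelepiped spanned by
\[
(1,0,0,0),\quad (0,1,0,0),\quad (0,0,1,0),\quad (1,a,a,n).
\]
It has volume $n$. Our first main result bounds $\mu$ from below by a power of the volume.

\begin{theorem}[{\ref{thm: main1}}]\label{thm: main1 intro}
\leavevmode
\begin{enumerate}
\item For every $d\geq 4$ and $n\geq 289$, there is a $d$-dimensional lattice parallelepiped $\Pi$ of volume $n$ with $\mu(\Pi)>\sqrt{n}/3$.
\item For every odd $m\geq 3$, we have $\frac{m-1}{2}\leq \mu(\Pi_{m^2-1,m})\leq m+1$.
\end{enumerate}
\end{theorem}

Consequently, in each dimension $d\geq 4$ the triangulation question for zonotopes has a negative answer for \emph{every} proposed bound $N$ on the volumes, of which unimodularity is the case $N=1$. No regularity is assumed of the triangulations.

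\medskip
In high dimension this behaviour is typical. Attached to a lattice parallelepiped is a finite abelian \emph{group}, namely the lattice modulo the sublattice generated by the edges (see \S\ref{subsec: para}). In our second main result, parallelepipeds are counted as lattices containing $\Z^d$.

\begin{theorem}[{\ref{thm: main2}}]\label{thm: main2 intro}
Let $G=\Z/n_1\oplus\hdots\oplus\Z/n_r$ with $r\geq 1$ and all $n_i\geq 289$, and set $n=|G|$. Among the $d$-dimensional lattice parallelepipeds $\Pi$ with group $G$, the proportion satisfying $\mu(\Pi)>\sqrt{n}/3^r$ is at least $1-ne^{-d/n}$.
\end{theorem}

Both theorems are deduced from a statement about the cone at a single vertex. This also gives Corollary \ref{cor: Hilbert}, which says that triangulations of four-dimensional cones by Hilbert basis elements need unbounded multiplicities. For cones, dimension four is optimal. For parallelepipeds we do not settle dimension three; see Remark \ref{rem: open}.

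\medskip
Section \ref{sec: prelim} fixes notation, and passes from triangulations to fans. Section \ref{sec: links} studies links, and produces two paths in any fan with small multiplicities. Section \ref{sec: crossing} shows that these paths cross, and proves Theorem \ref{thm: main1 intro}. Section \ref{sec: higher} proves Theorem \ref{thm: main2 intro} and records the toric consequences.

\subsection*{Conventions}
A lattice triangulation is a face-to-face triangulation whose vertices are lattice points; it need not use all of them. Volume is measured so that a fundamental domain of the lattice has volume one, and the normalised volume of a $d$-simplex is $d!$ times its volume. When $n$ is fixed, $\overline{k}$ denotes the residue of $k$ in $\{0,\hdots,n-1\}$.

\section{Preliminaries}\label{sec: prelim}
This section describes parallelepipeds in terms of overlattices of $\Z^d$, and introduces the local version of $\mu$.

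\subsection{Parallelepipeds and Cyclic Groups}\label{subsec: para}
Taking one vertex as the origin and the edges at that vertex as coordinate vectors, any $d$-dimensional lattice parallelepiped becomes the cube $[0,1]^d$, considered with respect to a lattice $\Lambda$ such that $\Z^d\subseteq\Lambda\subset\R^d$. Denote it $\Pi_\Lambda$. Its group is $\Lambda/\Z^d$, and its volume is the order of this group.

\begin{definition}\label{def: lattice}
For coprime positive integers $n$ and $a$, set
\[
\Lambda_{n,a}\colonequals \Z^4+\Z g,\qquad\text{where } g=\tfrac{1}{n}(1,-1,a,-a).
\]
\end{definition}

The vectors $e_2,-e_3,e_4,g$ form a basis of $\Lambda_{n,a}$, and in this basis $e_1=(1,a,a,n)$. Changing the sign of a spanning vector only translates a parallelepiped, and so $\Pi_{\Lambda_{n,a}}$ is the polytope $\Pi_{n,a}$ of the introduction.

Since $a$ is coprime to $n$, no coordinate of $kg$ is an integer when $0<k<n$. Hence the lattice points of $\Pi_{n,a}$ are the sixteen vertices of the cube, together with
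\begin{equation}\label{eqn: bk}
b_k\colonequals \tfrac{1}{n}\big(k,\ n-k,\ \overline{ak},\ n-\overline{ak}\big),\qquad 0<k<n.
\end{equation}

\begin{notation}\label{not: plane}
For $0<l<n$, write $c_l$ for the unique $b_k$ such that $\overline{ak}=l$. All of these points lie in the affine plane
\[
H\colonequals\{x\in\R^4\mid x_1+x_2=x_3+x_4=1\},
\]
on which we use the affine coordinates $\rho\colonequals ax_1-x_3$ and $y\colonequals nx_3$. Thus
\begin{equation}\label{eqn: division}
ak=n\,\rho(b_k)+y(b_k),
\end{equation}
where $\rho(b_k)\in\{0,\hdots,a-1\}$ and $y(b_k)\in\{1,\hdots,n-1\}$ are the quotient and the remainder on dividing $ak$ by $n$.
\end{notation}

\begin{example}\label{ex: ten}
For $(n,a)=(10,3)$, the coordinates of $b_1,\hdots,b_9$ are as follows.
\[
\begin{array}{c|ccccccccc}
k&1&2&3&4&5&6&7&8&9\\ \hline
\rho&0&0&0&1&1&1&2&2&2\\
y&3&6&9&2&5&8&1&4&7
\end{array}
\]
\end{example}

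\subsection{Box Fans}
The \emph{generators} of a simplicial cone $\sigma$ are the primitive vectors of $\Lambda$ on its rays. Its multiplicity $\mult(\sigma)$ is the index in $\Lambda\cap\R\sigma$ of the subgroup that they generate.

\begin{definition}
A box fan for $\Lambda$ is a rational simplicial fan with support $\R^d_{\geq0}$, all of whose generators lie in $[0,1]^d$. Write $\nu(\Lambda)$ for the least $N$ such that there is a box fan in which every $d$-dimensional cone has multiplicity at most $N$.
\end{definition}

The faces of the orthant form a box fan, so $\nu(\Lambda)$ is finite.

\begin{lemma}\label{lem: mu nu}
For any lattice $\Lambda\supseteq\Z^d$, we have $\mu(\Pi_\Lambda)\geq\nu(\Lambda)$.
\end{lemma}
\begin{proof}
The origin is a vertex of every triangulation of $[0,1]^d$, and the cones spanned by the simplices containing it form a simplicial fan with support $\R^d_{\geq 0}$. Each generator lies on an edge of the triangulation, so this is a box fan. The edge vectors of a $d$-simplex at the origin are positive integer multiples of the generators of its cone. Hence the normalised volume of the simplex is at least the multiplicity of the cone.
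\end{proof}

\section{Links of Faces}\label{sec: links}
This section shows that box fans are preserved on passing to links, then computes the links of two faces for the lattice $\Lambda_{n,a}$.

\subsection{Generalities}
For $I\subseteq\{1,\hdots,d\}$, let $\pi_I\colon\R^d\to\R^I$ be the coordinate projection, and set
\[
\Lambda^I\colonequals\pi_I(\Lambda),\qquad \Lambda_I\colonequals\Lambda\cap\ker\pi_I.
\]
Each is a lattice containing the integer points of the corresponding coordinate space.

\begin{lemma}\label{lem: link}
Let $\Sigma$ be a box fan for $\Lambda$.
\begin{enumerate}
\item The cones of $\Sigma$ contained in $\ker\pi_I$ form a box fan for $\Lambda_I$.
\item Let $\tau$ be a maximal cone of the fan in \textnormal{(1)}. The cones $\pi_I(\sigma)$, for $\tau\subseteq\sigma\in\Sigma$, form a box fan for $\Lambda^I$. If $\sigma$ is $d$-dimensional, then
\[
\mult(\sigma)\geq\mult(\tau)\cdot\mult(\pi_I(\sigma)).
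\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This holds since $\R^d_{\geq0}\cap\ker\pi_I$ is a face of the support of $\Sigma$.

\noindent
(2) The cone $\tau$ spans $\ker\pi_I$, so the cones $\pi_I(\sigma)$ form the usual star of $\tau$, which is a simplicial fan in $\R^I$. Its support is contained in $\R^I_{\geq0}$. Conversely, take $u\in\R^d_{\geq 0}$, and $w$ in the relative interior of $\tau$. Some cone $\sigma\in\Sigma$ contains $w+\varepsilon u$ for arbitrarily small $\varepsilon>0$. It then contains $w$, and so contains $\tau$, and $\pi_I(u)\in\pi_I(\sigma)$. Thus the support equals $\R^I_{\geq0}$.

The rays of $\pi_I(\sigma)$ are spanned by the vectors $\pi_I(v)$, where $v$ runs over the generators of $\sigma$ outside $\tau$. These vectors belong to $\Lambda^I\cap[0,1]^I$, and hence so do the generators of $\pi_I(\sigma)$.

Finally, extend a basis of $\Lambda_I$ to a basis of $\Lambda$. In this basis the matrix of generators of a $d$-dimensional cone $\sigma\supseteq\tau$ is block triangular. Up to sign, one diagonal block has determinant $\mult(\tau)$, and the other has determinant a positive integer multiple of $\mult(\pi_I(\sigma))$.
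\end{proof}

\begin{cor}\label{cor: product}
For all $I$, we have $\nu(\Lambda)\geq\nu(\Lambda_I)\cdot\nu(\Lambda^I)$. In particular $\nu(\Lambda)\geq\nu(\Lambda^I)$, and $\nu(\Lambda\oplus\Lambda')\geq\nu(\Lambda)\cdot\nu(\Lambda')$.
\end{cor}
\begin{proof}
Given a box fan $\Sigma$, use Lemma \ref{lem: link}(1) to choose $\tau$ with $\mult(\tau)\geq\nu(\Lambda_I)$. Then use Lemma \ref{lem: link}(2) to choose a $d$-dimensional cone $\sigma\supseteq\tau$ with $\mult(\pi_I(\sigma))\geq\nu(\Lambda^I)$.
\end{proof}

\subsection{Links of Type \texorpdfstring{$A$}{A}}
For $\Lambda=\Lambda_{n,a}$, and for either $I=\{1,2\}$ or $I=\{3,4\}$,
\[
\Lambda^I=\Z^2+\Z\tfrac{1}{n}(1,-1).
\]
With respect to this lattice, the quadrant is the cone of the $A_{n-1}$ singularity. Subdividing it into cones of small multiplicity requires many rays, and inside the cube almost all of these rays have only one possible lift.

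\begin{prop}\label{prop: paths}
Let $\Sigma$ be a box fan for $\Lambda_{n,a}$ in which every four-dimensional cone has multiplicity at most $N$, and set $E\colonequals\{0,\frac n2,n\}$. Then there are sequences
\[
0=k_0<k_1<\hdots<k_p=n\qquad\text{and}\qquad 0=l_0<l_1<\hdots<l_q=n
\]
in $\Z\cup\{\frac n2\}$ for which the following statements hold.
\begin{enumerate}
\item Consecutive terms of each sequence differ by at most $N$.
\item If $k_i,k_{i+1}\notin E$, then $b_{k_i}$ and $b_{k_{i+1}}$ span a cone of $\Sigma$.
\item If $l_i,l_{i+1}\notin E$, then $c_{l_i}$ and $c_{l_{i+1}}$ span a cone of $\Sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $I=\{1,2\}$, and choose a two-dimensional cone $\tau\in\Sigma$ inside $\ker\pi_I$. By Lemma \ref{lem: link}, the cones containing $\tau$ project to a box fan $\Sigma'$ for $\Lambda^I$, whose multiplicities are at most $N$.

Define the \emph{position} of the ray through a nonzero vector $(u_1,u_2)\in\R^2_{\geq0}$ to be $nu_1/(u_1+u_2)$. Every ray of $\Sigma'$ is spanned by $\pi_I(v)$ for some lattice point $v$ of the cube. If $v$ is a vertex of the cube then the position belongs to $E$, whilst if $v=b_k$ then by \eqref{eqn: bk} the position is $k$. Let $k_0<\hdots<k_p$ be the positions of the rays of $\Sigma'$. Since $\Sigma'$ covers the quadrant, $k_0=0$ and $k_p=n$, and consecutive rays span a cone of $\Sigma'$.

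The generators of such a cone have the form $\frac{h}{n}(k_i,n-k_i)$ and $\frac{h'}{n}(k_{i+1},n-k_{i+1})$. Here $h$ and $h'$ are positive integers, since the sum of the coordinates is integral on $\Lambda^I$. Their determinant has absolute value $hh'(k_{i+1}-k_i)/n$, and $\Lambda^I$ has covolume $1/n$. Thus the multiplicity is $hh'(k_{i+1}-k_i)$, and so $k_{i+1}-k_i\leq N$.

This cone equals $\pi_I(\sigma)$ for some $\sigma\in\Sigma$ containing $\tau$. If $k_i,k_{i+1}\notin E$, then the two generators of $\sigma$ outside $\tau$ are not vertices of the cube, and so they are $b_{k_i}$ and $b_{k_{i+1}}$. They span a face of $\sigma$, which proves (2).

The same argument with $I=\{3,4\}$ gives the second sequence, since for this projection $c_l$ has position $l$.
\end{proof}

\section{The Crossing}\label{sec: crossing}
This section finds an edge on each of the two paths of Proposition \ref{prop: paths}, such that the two edges cross in the plane $H$. This gives the lower bound on volumes.

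\subsection{The Local Obstruction}
The points $b_k$ lie on the $a$ parallel lines $\rho=0,\hdots,a-1$. The first path has to pass from near the top of each line to near the bottom of the next. The second path climbs too slowly to stay on any one line, and so it has to move between lines at intermediate heights.

\begin{prop}\label{prop: crossing}
Let $a$ be odd and coprime to $n$, and let $N$ be a positive integer such that
\[
N<a\qquad\text{and}\qquad (a+2)N\leq \tfrac{n}{2}.
\]
Then $\nu(\Lambda_{n,a})>N$.
\end{prop}

We first illustrate the crossing in the running example.

\begin{example}
In Example \ref{ex: ten}, take $N=1$. Since $n$ is even, both sequences in Proposition \ref{prop: paths} are $0,1,\hdots,10$. Hence $b_3,b_4$ span a cone, and so do $c_3=b_1$ and $c_4=b_8$.
\[
\begin{tikzpicture}[xscale=2,yscale=0.36]
\foreach \r in {0,1,2}{\draw[densely dotted] (\r,0)--(\r,10); \node at (\r,-0.9) {$\scriptstyle\rho=\r$};}
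\draw[thick] (0,9)--(1,2);
\draw[thick,green!50!black] (0,3)--(2,4);
\foreach \k/\r/\y in {1/0/3,2/0/6,3/0/9}{\node at (\r,\y) {$\bullet$}; \node[left] at (\r,\y) {$\scriptstyle b_{\k}$};}
\foreach \k/\r/\y in {4/1/2,5/1/5,6/1/8,7/2/1,8/2/4,9/2/7}{\node at (\r,\y) {$\bullet$}; \node[right] at (\r,\y) {$\scriptstyle b_{\k}$};}
\end{tikzpicture}
\]
These cones cannot belong to the same fan, since $b_3+4b_4=3b_1+2b_8$.
\end{example}

\begin{proof}[Proof of Proposition \textnormal{\ref{prop: crossing}}]
Suppose that $\Sigma$ is a box fan whose four-dimensional cones all have multiplicity at most $N$, and consider the sequences in Proposition \ref{prop: paths}.

\smallskip
\noindent\emph{Step 1: an edge of the second path.}
Let $l$ be the first of the $l_i$ satisfying $l_i\geq aN$. Its predecessor is less than $aN$, so $l<aN+N<n$. Let $l'$ be its successor. Then
\[
aN\leq l<l'<(a+2)N\leq\tfrac n2.
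\]
Hence $l,l'\notin E$, and $c_l,c_{l'}$ span a cone of $\Sigma$. At every point of the segment $C\colonequals[c_l,c_{l'}]$,
\begin{equation}\label{eqn: band}
aN\leq y<\tfrac n2.
\end{equation}
If $\rho(c_l)=\rho(c_{l'})$, then by \eqref{eqn: division} the difference $l'-l$ is divisible by $a$. This is impossible, since $0<l'-l\leq N<a$. Thus $\rho(c_l)$ and $\rho(c_{l'})$ are distinct elements of $\{0,\hdots,a-1\}$, and so there is an integer $j$ with $0<j<a$ such that $\rho(C)\supseteq[j-1,j]$.

\smallskip
\noindent\emph{Step 2: an edge of the first path.}
The number $jn/a$ lies strictly between $0$ and $n$. It is not an integer, since $a$ is coprime to $n$, and it is not $\frac n2$, since $a$ is odd. Hence there are consecutive terms $k,k'$ of the first sequence with $k<jn/a<k'$. As $k'-k\leq N$,
\begin{equation}\label{eqn: wrap}
0<jn-ak<aN<\tfrac n2\qquad\text{and}\qquad 0<ak'-jn<aN<\tfrac n2.
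\end{equation}
If $k$ belonged to $E$, then $jn-ak$ would be an integer multiple of $\frac n2$, contrary to \eqref{eqn: wrap}. Similarly $k'\notin E$. Therefore $b_k,b_{k'}$ span a cone of $\Sigma$. Comparing \eqref{eqn: division} with \eqref{eqn: wrap} gives
\begin{equation}\label{eqn: ends}
\begin{aligned}
\rho(b_k)&=j-1, &\qquad y(b_k)&=n-(jn-ak)>\tfrac n2,\\
\rho(b_{k'})&=j, & y(b_{k'})&=ak'-jn<aN.
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 3: the edges cross.}
Set $B\colonequals[b_k,b_{k'}]$. Over the interval $j-1\leq\rho\leq j$, the segments $B$ and $C$ are the graphs of affine functions $y_B$ and $y_C$. By \eqref{eqn: band} and \eqref{eqn: ends}, the difference $y_B-y_C$ is positive at $j-1$ and negative at $j$. Hence $B\neq C$, and they meet at a point where $j-1<\rho<j$. Since $\rho$ is an integer at all four endpoints, this point lies in the relative interior of both segments.

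As $H$ does not contain the origin, the cones over $B$ and $C$ are distinct cones of $\Sigma$ whose relative interiors meet. This contradicts the fact that $\Sigma$ is a fan.
\end{proof}

The two hypotheses on $N$ balance when $a$ has order $\sqrt n$.

\begin{cor}\label{cor: sqrt}
For every $n\geq289$, there is an integer $a$ coprime to $n$, with $1<a\leq\sqrt n$, such that $\nu(\Lambda_{n,a})>\sqrt{n}/3$.
\end{cor}
\begin{proof}
Set $x=\sqrt n\geq17$. By Ramanujan \cite{Ram}, for $x\geq 17$ the interval $(\frac x2,x]$ contains at least three primes. The product of three such primes exceeds $x^3/8>n$, so one of them, say $a$, does not divide $n$. It is odd, since $a>8$. Set $N=\lfloor x/3\rfloor$. Then $1\leq N<a$, and
\[
(a+2)N\leq \tfrac{1}{3}x(x+2)\leq\tfrac12x^2.
\]
By Proposition \ref{prop: crossing}, $\nu(\Lambda_{n,a})\geq N+1>x/3$.
\end{proof}

\subsection{Simplices of Large Volume}
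We now return to parallelepipeds. Recall that for any diagonal joining two opposite vertices of $[0,1]^d$, the $d!$ shortest edge paths between its endpoints span the simplices of a triangulation of the cube. Each of these simplices contains the diagonal as an edge, and is unimodular with respect to $\Z^d$.

\begin{theorem}\label{thm: main1}
\leavevmode
\begin{enumerate}
\item For every $d\geq 4$ and $n\geq 289$, there is a $d$-dimensional lattice parallelepiped $\Pi$ of volume $n$ with $\mu(\Pi)>\sqrt{n}/3$.
\item For every odd $m\geq 3$, we have $\frac{m-1}{2}\leq \mu(\Pi_{m^2-1,m})\leq m+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Choose $a$ as in Corollary \ref{cor: sqrt}, and set $\Lambda=\Lambda_{n,a}\oplus\Z^{d-4}$. Then $\Pi_\Lambda$ has volume $n$, and by Lemma \ref{lem: mu nu} and Corollary \ref{cor: product},
\[
\mu(\Pi_\Lambda)\geq\nu(\Lambda)\geq\nu(\Lambda_{n,a})>\sqrt n/3.
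\]

\noindent
(2) Set $n=m^2-1$ and $a=m$. The lower bound is trivial when $m=3$. When $m\geq5$, the positive integer $N=\frac{m-3}{2}$ satisfies $N<a$ and $(a+2)N=\frac12(m^2-m-6)\leq\frac n2$. The lower bound follows from Proposition \ref{prop: crossing} and Lemma \ref{lem: mu nu}.

For the upper bound, triangulate the cube around the diagonal $D$ from $(0,1,0,1)$ to $(1,0,1,0)$. Each of the $24$ simplices has normalised volume $n$ with respect to $\Lambda_{n,a}$. Now
\[
(m+1)g=\tfrac{1}{m-1}(1,-1,m,-m)\equiv\tfrac{1}{m-1}(1,-1,1,-1)\pmod{\Z^4},
\]
so $D$ is divided by lattice points into $m-1$ equal parts. Each simplex is the join of $D$ with a triangle. Joining the triangles with these parts instead gives a lattice triangulation, in which every four-dimensional simplex has normalised volume $n/(m-1)=m+1$.
\end{proof}

\section{Higher Dimension and Toric Consequences}\label{sec: higher}
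In this section the local nature of Proposition \ref{prop: crossing} is used to treat typical parallelepipeds of large dimension, and then cones and toric ideals.

\subsection{Typical Parallelepipeds}
Fix a finite abelian group $G$, and write $\widehat G=\mathrm{Hom}(G,\R/\Z)$. A tuple $\chi=(\chi_1,\hdots,\chi_d)\in\widehat{G}^d$ which generates $\widehat G$ is the same as an embedding $G\hookrightarrow(\R/\Z)^d$. The preimage in $\R^d$ of its image is a lattice $\Lambda_\chi$ with $\Lambda_\chi/\Z^d\cong G$. Every lattice $\Lambda\supseteq\Z^d$ with group $G$ arises in this way, from exactly $|\mathrm{Aut}(G)|$ tuples. Proportions of lattices can therefore be computed by counting generating tuples.

\begin{theorem}\label{thm: main2}
Let $G=\Z/n_1\oplus\hdots\oplus\Z/n_r$ with $r\geq 1$ and all $n_i\geq 289$, and set $n=|G|$. Among the lattices $\Lambda\supseteq\Z^d$ with $\Lambda/\Z^d\cong G$, the proportion satisfying $\mu(\Pi_\Lambda)>\sqrt{n}/3^r$ is at least $1-ne^{-d/n}$.
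\end{theorem}
\begin{proof}
For each $i$, choose $a_i$ for $n_i$ as in Corollary \ref{cor: sqrt}. Let $\psi_i\in\widehat G$ send the generator of the $i$th summand to $1/n_i$, and vanish on the other summands. Since $1<a_i<n_i/2$, the $4r$ characters
\[
\psi_i,\quad -\psi_i,\quad a_i\psi_i,\quad -a_i\psi_i\qquad(1\leq i\leq r)
\]
are distinct.

Suppose that every element of $\widehat G$ occurs in the tuple $\chi$. Then $\chi$ generates $\widehat G$, and we can choose a set $I$ of $4r$ coordinates which carry the above characters. After reordering these coordinates,
\[
(\Lambda_\chi)^I=\Lambda_{n_1,a_1}\oplus\hdots\oplus\Lambda_{n_r,a_r}.
\]
By Lemma \ref{lem: mu nu} and Corollary \ref{cor: product}, it follows that
\[
\mu(\Pi_{\Lambda_\chi})\geq\nu\big((\Lambda_\chi)^I\big)\geq\prod_{i=1}^r\nu(\Lambda_{n_i,a_i})>\frac{\sqrt n}{3^r}.
\]
At most $n(n-1)^d$ of the $n^d$ tuples omit some character. Hence the tuples in which every character occurs form a proportion at least $1-n(1-\frac1n)^d\geq1-ne^{-d/n}$ of all tuples, and so at least this proportion of the generating tuples.
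\end{proof}

\subsection{Cones and Toric Ideals}
A \emph{Hilbert triangulation} of a pointed rational cone is a simplicial fan supported on the cone, all of whose generators belong to its Hilbert basis.

\begin{cor}\label{cor: Hilbert}
For every $n\geq289$, there is a four-dimensional simplicial cone of multiplicity $n$ such that every Hilbert triangulation contains a cone of multiplicity greater than $\sqrt n/3$.
\end{cor}
\begin{proof}
Take the cone $\R^4_{\geq0}$ and the lattice $\Lambda_{n,a}$ of Corollary \ref{cor: sqrt}. If a lattice point $v$ of this cone has $v_i>1$, then $v=e_i+(v-e_i)$ is reducible. Thus the Hilbert basis lies in $[0,1]^4$, and every Hilbert triangulation is a box fan.
\end{proof}

Geometrically, this cone describes the isolated quotient singularity $\frac1n(1,-1,a,-a)$. Any proper $\mathbb{Q}$-factorial toric modification which extracts only divisors from the Hilbert basis retains a point whose local group has order greater than $\sqrt n/3$.

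\begin{cor}
For $n$ and $a$ as in Corollary \textnormal{\ref{cor: sqrt}}, and for any term order, the initial ideal of the homogeneous toric ideal of $\Pi_{n,a}$ has a minimal prime of multiplicity greater than $\sqrt n/3$.
\end{cor}
\begin{proof}
By \cite[Theorems 8.3 and 8.8]{Stu}, the minimal primes correspond to the maximal simplices of a lattice triangulation, and their multiplicities are the normalised volumes with respect to the affine lattice generated by the lattice points of the polytope. This lattice is $\Lambda_{n,a}$, since it contains $\Z^4$ and $b_1$. The result follows from Lemma \ref{lem: mu nu} and Corollary \ref{cor: sqrt}.
\end{proof}

\begin{remark}\label{rem: open}
The method needs dimension at least four. Indeed, by \cite{Sebo} we have $\nu(\Lambda)=1$ whenever $d\leq3$, and so any obstruction for a three-dimensional parallelepiped would have to involve more than one vertex. We do not know whether $\mu$ is always one, or even bounded, in that case. The method also says nothing about the dilations $c\,\Pi$ with $c\geq2$, since for these the lifts in the proof of Proposition \ref{prop: paths} are no longer unique.
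\end{remark}

\begin{thebibliography}{HPPS}

\bibitem[BGS]{BGS} C.~Bouvier and G.~Gonzalez-Sprinberg, \emph{Syst\`eme g\'en\'erateur minimal, diviseurs essentiels et $G$-d\'esingularisations de vari\'et\'es toriques}, T\^ohoku Math.\ J.\ \textbf{47} (1995), 125--149.

\bibitem[CS]{CS} G.~Codenotti and F.~Santos, \emph{Unimodular covers of $3$-dimensional parallelepipeds and Cayley sums}, Comb.\ Theory \textbf{3} (2023), no.~3.

\bibitem[FZ]{FZ} R.~T.~Firla and G.~M.~Ziegler, \emph{Hilbert bases, unimodular triangulations, and binary covers of rational polyhedral cones}, Discrete Comput.\ Geom.\ \textbf{21} (1999), 205--216.

\bibitem[HPPS]{HPPS} C.~Haase, A.~Paffenholz, L.~C.~Piechnik and F.~Santos, \emph{Existence of unimodular triangulations --- positive results}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{270} (2021), no.~1321; arXiv:1405.1687.

\bibitem[KS]{KS} J.-M.~Kantor and K.~S.~Sarkaria, \emph{On primitive subdivisions of an elementary tetrahedron}, Pacific J.\ Math.\ \textbf{211} (2003), 123--155.

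\bibitem[Ram]{Ram} S.~Ramanujan, \emph{A proof of Bertrand's postulate}, J.\ Indian Math.\ Soc.\ \textbf{11} (1919), 181--182.

\bibitem[SZ]{SZ} F.~Santos and G.~M.~Ziegler, \emph{Unimodular triangulations of dilated $3$-polytopes}, Trans.\ Moscow Math.\ Soc.\ \textbf{74} (2013), 293--311.

\bibitem[Seb]{Sebo} A.~Seb\H{o}, \emph{Hilbert bases, Carath\'eodory's theorem and combinatorial optimization}, Proceedings of the first IPCO conference, University of Waterloo Press, 1990, 431--455.

\bibitem[Stu]{Stu} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series \textbf{8}, Amer.\ Math.\ Soc., 1996.

\bibitem[UZ]{UZ} \emph{Quadratic triangulations of unimodular zonotopes}, preprint, arXiv:2612.49341.

\end{thebibliography}
\end{document}
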